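\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,hyperfootnotes=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\kb}{\overline{k}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
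\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\title{Locally testable codes from Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that being a Siegel modular form modulo $p$ is a locally
testable property of a function on the superspecial points.
Let $g\ge3$ and $p\ge w+g(g+1)-2$. If such a function agrees with
some form of genus $g$ and weight $w$ on most neighborhoods of a
fixed size, then it agrees with a single form at most points.
All constants are independent of the level.
Hence Maeda's asymptotically good codes are locally testable with
a constant number of queries and constant soundness.
As an arithmetic consequence, the forms of all prime-to-$p$ levels
are cut out from the algebraic modular forms on a definite
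quaternionic unitary group by finitely many relations at $p$.
We also give an explicit designed distance in every genus and, for
$g\ge3$, a linear-time decoder for any fixed fraction of errors below
half of it. The main tool is an algebraization theorem that tolerates
errors, for sections given along the Moret-Bailly lines.
\end{abstract}

\section{Introduction}
\begingroup
\renewcommand\thefootnote{}
\footnotetext{\textit{2020 Mathematics Subject Classification.}
94B27, 11F46, 11F33, 14G35.\newline
\textit{Keywords.} Siegel modular varieties, locally testable codes,
superspecial points, Moret-Bailly families, algebraization.}
\endgroup

A family of codes is locally testable if a word far from the code
can be detected by reading a bounded number of its coordinates.
Reed--Muller codes of bounded degree can be tested on lines or
planes, but their rates tend to zero.
The codes of Tsfasman, Vl\u{a}du\c{t}, and Zink on modular curves
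\cite{TVZ} have positive rate, but they offer nothing to test on:
a line bundle of degree $a$ on a curve of genus $h$ satisfies no
relation at $a-2h+1$ or fewer points.
Maeda \cite{Maeda} has recently constructed asymptotically good codes
on Siegel modular varieties of every genus. One would like to know
what the higher dimension provides that curves do not.

We show that in genus at least three it provides local testability.
The superspecial points are joined by rational curves whose degrees
do not grow with the level. We prove that a word which is locally
modular along most of these curves is close to a modular form.
The proof has two parts. A local estimate shows that the values of
a form near a point determine its derivatives there.
A global dimension count then turns almost compatible Taylor
expansions into a meromorphic form, which has no poles because
every divisor on a Siegel variety of genus at least three has
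positive degree on all of these curves.

\subsection{Main results}

Let $g\ge2$ and $d=g(g+1)/2$. Let $p\ge5$ be a prime, $\ell\ne p$ an
odd prime, and $N\ge3$ an integer prime to $p\ell$.
Following \cite{Maeda}, write $X_{g,r}$ for the Siegel modular variety
in characteristic $p$ with full level $N$ and $\Gamma_0(\ell^r)$-level.
Its $n_{g,r}$ superspecial points are rational over a finite field
$k$ independent of $r$, and one may take $k=\F_{p^2}$ if $N=3$
\cite[Proposition~2.1]{Maeda}.
The code $C_{g,r,w}\subset k^{n_{g,r}}$ is the image of the space
$M_{g,r,w}$ of scalar forms of weight $w$ under evaluation at these
points. For $w\ge g+1$, \cite[Theorem~5.1]{Maeda} and the mass
formula give
\begin{equation}\label{eq:rate}
 \liminf_{r\to\infty}\frac{\dim_kM_{g,r,w}}{n_{g,r}}>0.
\end{equation}

Call two superspecial points adjacent if they lie on a common
Moret-Bailly line; these lines are recalled in
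Section~\ref{sec:lines}. The degree of the resulting graph depends
only on $g$ and $p$. Let $B_R(x)$ be the ball of radius $R$ about $x$.
We write $\|u\|$ for the proportion of nonzero coordinates of a word
$u$, and put $\dist(u,C)=\min_{c\in C}\|u-c\|$.

\begin{theorem}\label{thm:ltc}
Let $g\ge3$ and $w\ge0$, and suppose that
\begin{equation}\label{eq:hyp}
 p\ge w+g(g+1)-2.
\end{equation}
There are an integer $R$ and constants $\varepsilon,\delta>0$,
depending only on $g,N,p,w$, with the following properties.
At every level, evaluation is injective, every nonzero word of
$C=C_{g,r,w}$ has $\|c\|\ge\delta$, and every $u\in k^{n_{g,r}}$
satisfies
\[
 \frac{\#\{x:\ u|_{B_R(x)}\notin C|_{B_R(x)}\}}{n_{g,r}}
 \ge\varepsilon\dist(u,C).
\]
In particular, for $w\ge g+1$ the codes $C_{g,r,w}$ are locally
testable with constant rate, relative distance, number of queries,
and soundness.
\end{theorem}

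It follows that $C_{g,r,w}$ has a parity-check matrix with bounded
row and column weights. Since a word with one nonzero coordinate is
not a codeword at large levels, every coordinate has a recovery set
of bounded size. Such sets were known for $g=2,3$, and their
existence in general genus is left open in \cite[Section~7]{Maeda}.

With compatible trivializations, the coordinatewise product of words
of $C_{g,r,w}$ and $C_{g,r,w'}$ lies in $C_{g,r,w+w'}$.
Theorem~\ref{thm:ltc} applies to all the weights allowed by
\eqref{eq:hyp}, on one set of coordinates. For example, $C_{3,r,4}$
and $C_{3,r,8}$ are both good and locally testable over $\F_{19^2}$.

Our second result determines the image of evaluation in terms of
automorphic forms. Let $E$ be a supersingular elliptic curve over
$\kb$, and let $I$ be the $\Q$-group of quasi-isogenies of $E^g$
preserving the product polarization. It is an inner form of
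$\Sp_{2g}$, compact at infinity and split away from $p$.
Let $K_p\subset I(\Q_p)$ be the automorphism group of the polarized
$p$-divisible group of $E^g$, and let $\chi:K_p\to\kb^\times$ be the
determinant of its action on $\Lie E^g$. Put
\[
 \mathscr F=C^\infty\bigl(I(\Q)\backslash I(\mathbb A_f),\kb\bigr),
 \qquad
 \mathscr M_w=\varinjlim_{p\nmid M}H^0(\A_{g,M},\omega^w).
\]
Here $\A_{g,M}$ is the connected Siegel variety of full level $M$
over $\kb$, and $\omega$ is the Hodge line bundle.

\begin{theorem}\label{thm:JL}
Under the hypotheses of Theorem~\ref{thm:ltc}, there is a quotient
$\Pi_w$ of $\cInd_{K_p}^{I(\Q_p)}\chi^w$ by a finitely generated
subrepresentation such that evaluation at the superspecial points
induces an $\Sp_{2g}(\mathbb A_f^p)$-equivariant isomorphism
\[
 \mathscr M_w\xrightarrow{\ \sim\ }\Hom_{I(\Q_p)}(\Pi_w,\mathscr F).
\]
\end{theorem}

Thus one finite list of linear relations, among the values at points
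related by $p$-power isogenies, defines the forms of weight $w$ at all
levels. This includes the weights $w\le g$, and any forms that do not
lift to characteristic zero.

The third result concerns distance and decoding.
For $p\ge2d-2$, put
\begin{equation}\label{eq:sigma}
 \sigma=\frac{d(p-1)}{(p+1)^2-2dp}.
\end{equation}
This number is positive, and is asymptotic to $d/p$ as $p\to\infty$.

\begin{theorem}\label{thm:decode}
Suppose that \eqref{eq:hyp} holds and that $\sigma w<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $g\ge2$, every nonzero $c\in C_{g,r,w}$ satisfies
$\|c\|\ge1-\sigma w$.
\item Let $g\ge3$ and fix $\tau<(1-\sigma w)/2$. Given the graph and
a precomputed table of bounded size for each coordinate, any
$\tau n_{g,r}$ or fewer errors in a word of $C_{g,r,w}$ can be
corrected with $O(n_{g,r})$ operations on a random access machine.
\end{enumerate}
\end{theorem}

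The conditions on $p$ are explicit, but we do not compute $R$,
$\varepsilon$, or the relations defining $\Pi_w$.
Local testability in genus two remains open.

\subsection{Related work}

Locally testable codes with constant rate, distance, and locality
were first constructed by Dinur, Evra, Livne, Lubotzky, and Mozes
\cite{DELLM} and by Panteleev and Kalachev \cite{PK}.
Dinur, Liu, and Zhang \cite{DLZ} sought such codes with a
multiplication property. Examples in characteristic two have recently
been given by Gay and Jeronimo \cite{GJ}, building on \cite{LLHL},
and by Li \cite{Li}. We therefore do not claim the existence of such
codes as new. In these works the code is defined by local constraints
on a complex of dimension at least two, and testability is deduced
from the expansion of the complex. Here the code is given globally,
as a complete linear system on an irreducible variety, and it is not
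clear in advance that local constraints define it at all.
Our proof uses no expansion; we obtain expansion as a consequence.
To our knowledge, constant-query testability was not previously known
for the complete linear systems on any tower of Shimura varieties
with good reduction.

Maeda \cite{Maeda} determines the kernel of evaluation for $w\le p+1$,
and bounds the distance by intersection theory on a flag space.
For $g\ge4$ his threshold for $p$ and his distance bound are not
explicit; for $g=2,3$ his bounds are sharper than
Theorem~\ref{thm:decode}(i). From his paper we use only the field of
definition and \eqref{eq:rate}.
Serre \cite{Serre} for $g=1$ and Ghitza \cite{Ghitza} in general
compared systems of Hecke eigenvalues by restriction to superspecial
points, allowing the weight to vary. Theorem~\ref{thm:JL} identifies
the space of forms of a given weight itself.

Several of our techniques have well-known precedents.
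Writing a word as a quotient of two sections is the method of
Polishchuk and Spielman \cite{PS}, extended to products of curves by
Garg and Sengupta \cite{GS}. Algebraization by counting sections on
infinitesimal neighborhoods appears in \cite{Hartshorne,Bost}.
The use of Frobenius to produce global sections follows \cite{Keeler}.
Our bound for the mean order of vanishing is an analogue of the
Schwartz--Zippel lemma with multiplicities \cite{DKSS}, and the
decoder is modeled on \cite{SS}.
The geometric inputs are the description of the one-dimensional
Ekedahl--Oort stratum \cite{MB,Hoeve}, the generalized Hasse
invariants \cite{Boxer,GK}, and Borel's theorem on stable cohomology
\cite{Borel,Tshishiku}.

\subsection{Outline of the proofs}

The lines through a superspecial point span its tangent space.
Hence the order of a form at the point exceeds its mean order along
these lines by a factor $d/(d-1)$. In the other direction, the Hodge
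bundle has small degree on a line compared with the number $p^2+1$ of
its superspecial points. The two estimates show that a form vanishing
on $B_R(x)$ has order greater than $R$ at $x$.

The union $S$ of the lines is a set-theoretic complete intersection.
A word that passes most tests therefore gives a section $f$ of
$\omega^w$ on most of a thick complete intersection supported on $S$.
We show that the number of sections of $\omega^\nu$ on this scheme is
at most the number of modular forms of weight $\nu$, up to a relative
error $O(1/\nu)$ independent of the level. It follows that $f$ is a
quotient of two forms. The same count shows that a high power $f^J$
has a denominator of weight much smaller than $J$. The polar divisor
then has degree less than one on the lines, and for $g\ge3$ this
forces it to vanish. Finally, sums of random translates give the
linear bound in Theorem~\ref{thm:ltc}.

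\subsection{Organization of the paper}

Section~\ref{sec:lines} describes the lines and the degrees of
divisors on them. Section~\ref{sec:orders} estimates orders of
vanishing and the minimum distance. Section~\ref{sec:dimensions}
compares the two spaces of sections, and Section~\ref{sec:alg} proves
the algebraization theorem. Theorems~\ref{thm:ltc} and~\ref{thm:JL}
are proved in Section~\ref{sec:test}, and Theorem~\ref{thm:decode} in
Section~\ref{sec:decode}.

\medskip
\noindent\textbf{Notation.}
We assume $g\ge2$ and $p\ge2d-2$ throughout, and work over $\kb$
unless $k$ is mentioned. Put $X=\A_{g,N}$.
A \emph{cover} is a connected finite \'etale cover $Y\to X$ dominated
by some $\A_{g,M}$ with $N\mid M$ and $p\nmid M$. It is
\emph{principal} if $Y=\A_{g,M}$; principal covers are Galois.
Each $(X_{g,r})_{\kb}$ is a cover.
We write $D_Y$ for the degree of $Y\to X$ and $\PP_Y$ for the set of
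superspecial points, so that $|\PP_Y|=n_0D_Y$ with $n_0=|\PP_X|$.
We write $\mathbb E$ for the Hodge bundle, $\omega=\det\mathbb E$, and
$M_w(Y)=H^0(Y,\omega^w)$.
The order $\ord_xf$ is taken with respect to the maximal ideal at $x$.
Constants never depend on $Y$.

\section{Moret-Bailly lines and divisors}\label{sec:lines}

We recall some facts from \cite[Chapters~III--V]{FC}.
The minimal compactification $X^*$ is normal and projective, its
boundary has codimension $g\ge2$, and $\omega$ extends to an ample
line bundle on it. The normalization $Y^*$ of $X^*$ in a cover $Y$
has the same properties. Hence $M_w(Y)=H^0(Y^*,\omega^w)$ and
$M_0(Y)=\kb$. For $Y=(X_{g,r})_{\kb}$ this space is
$M_{g,r,w}\otimes_k\kb$. The Kodaira--Spencer map gives
$\Omega^1_Y\simeq\Sym^2\mathbb E$ and $\Omega^d_Y\simeq\omega^{g+1}$.

\subsection{The lines and their union}

Let $A_0$ be a superspecial abelian variety of dimension $g$, with a
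level $N$ structure and a polarization whose kernel is isomorphic to
$\alpha_p^2$. The subgroups $\alpha_p$ of this kernel are parametrized
by $\bP^1$, and the quotients of $A_0$ by them are principally
polarized. This defines a morphism $\gamma:\bP^1\to X$, which we call
a \emph{line}. There is one line for each isomorphism class of the
data on $A_0$, and there are finitely many.
A line on a cover $Y$ is a lift of a line on $X$.
Since $\bP^1$ is simply connected, each line on $X$ has $D_Y$ lifts.

The following is the case $c=1$ of
\cite[Theorem~1.2 and Sections~4--5]{Hoeve}; the case $g=2$ goes back
to \cite{MB}.

\begin{proposition}\label{prop:lines}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The point $\gamma(t)$ is superspecial if and only if
$t\in\bP^1(\F_{p^2})$. The disjoint union, over all lines, of the
curves $\bP^1\setminus\bP^1(\F_{p^2})$ maps isomorphically onto the
one-dimensional Ekedahl--Oort stratum.
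\item The bundle $\gamma^*\mathbb E$ has a filtration with quotients
$\OO(p)$, $\OO^{g-2}$, and $\OO(-1)$. In particular,
$\deg\gamma^*\omega=p-1$.
\end{enumerate}
\end{proposition}

Thus, on every cover, a line is birational onto its image, and
distinct lines meet only at superspecial points.
Let $S\subset X$ be the union of the images of the lines.

\begin{proposition}\label{prop:ci}
There are $e\ge1$ and $h_0,\ldots,h_d\in H^0(X^*,\omega^e)$ without
common zeros such that $S$ is the set of common zeros of
$h_2,\ldots,h_d$.
\end{proposition}
\begin{proof}
Let $Z_i\subset X^*$ be the union of the closures of the Ekedahl--Oort
strata of codimension $i$. By \cite[Theorem~B and Section~1.6]{Boxer},
some positive power of $\omega|_{Z_i}$ has a section whose zero set is
$Z_{i+1}$; see also \cite{GK}. By Serre vanishing, a power of this
section extends to $X^*$. The extensions for $0\le i\le d-2$ have
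common zero set $Z_{d-1}$, and $Z_{d-1}=S$ by
Proposition~\ref{prop:lines}(i), because $S$ is proper.
Replace them by powers having one large weight $e$, and choose two
more sections of weight $e$ with no common zero on the curve $S$.
\end{proof}

We fix these sections. Since $\omega$ is ample, they define a finite
surjective morphism $X^*\to\bP^d$. Its degree is
$\rho=e^d(\omega^d)$, where $(\omega^d)$ is the top self-intersection
number on $X^*$.

\subsection{The lines through a point}

A \emph{branch} at $x\in\PP_Y$ is a pair $(\gamma,t)$ with
$\gamma(t)=x$. It defines a nonconstant formal arc at $x$.
The leading coefficient of this arc is its \emph{tangent direction}.

\begin{lemma}\label{lem:branches}
The number $s$ of branches at $x$ is positive and depends only on $g$
and $p$. There is a probability distribution on $d$-tuples of branches
at $x$ such that each entry is uniformly distributed and the $d$
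tangent directions always form a basis of $T_xY$.
\end{lemma}
\begin{proof}
Let $(A,\lambda)$ be the polarized abelian variety at $x$.
Branches correspond to isomorphism classes of isogenies
$\varphi:A_0\to A$ of degree $p$ such that $A_0$ is superspecial and
$\ker\varphi^*\lambda\simeq\alpha_p^2$.
These can be read from the $p$-divisible group.
Put $G=E[p^\infty]$ and $O=\operatorname{End}G$, and let $\varpi$ be a
uniformizer of this quaternion order, so that $O/\varpi O=\F_{p^2}$.
The polarized group $A[p^\infty]$ is isomorphic to $G^g$
\cite[Proposition~6.1]{LO}. Thus $\Lambda=\Hom(G,A[p^\infty])$ is
$O^g$ with its standard Hermitian form.

Isogenies of degree $p$ from superspecial groups correspond to
sublattices of colength one. These are the lattices
$\Lambda_0=\{y\in\Lambda:(v,y)\in\varpi O\}$, where $v$ represents a
line in $\Lambda/\Lambda\varpi=\F_{p^2}^g$.
The dual lattice is $\Lambda_0^\vee=\Lambda+v\varpi^{-1}O$.
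The kernel of $\varphi^*\lambda$ is $\alpha_p^2$ exactly when
$\Lambda_0^\vee\varpi\subset\Lambda_0$, that is, when
$(v,v)\in\varpi O$. Branches therefore correspond to the isotropic
lines of the Hermitian space $\F_{p^2}^g$.
This proves the first assertion.

The automorphism group of the polarized group $A[p^\infty]$ maps onto
the finite unitary group $\mathrm U_g(p)\subset\mathrm{GL}_g(\F_{p^2})$,
by Hensel's lemma. By Witt's theorem it is transitive on the branches.
By the Serre--Tate theorem it acts on the formal neighborhood of $x$,
compatibly with the arcs. Its action on $T_xY=\Sym^2\Lie A$ is the
symmetric square of the standard representation of $\mathrm U_g(p)$.
Since $p>2$, this representation is irreducible by Steinberg's
restriction theorem \cite{Steinberg}. Hence the tangent directions
span $T_xY$. Choose $d$ branches whose directions form a basis, and
translate them by a uniformly random element of $\mathrm U_g(p)$.
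\end{proof}

A \emph{step} from $x$ consists of a branch $(\gamma,t)$ at $x$ and a
point $t'\in\bP^1(\F_{p^2})$; it ends at $\gamma(t')$.
There are $\Delta=s(p^2+1)$ steps from $x$. Since $t'=t$ is allowed,
$B_R(x)$ is the set of endpoints of walks of $R$ steps, and
$|B_R(x)|\le\Delta^R$.
For a real function $\phi$ on $\PP_Y$, let $T\phi(x)$ be the mean of
$\phi$ over the ends of the steps from $x$.
The operator $T$ is $\Delta^{-1}$ times the product of the point--line
incidence matrix, with multiplicities, and its transpose.
It is therefore stochastic, symmetric, and positive semidefinite.

\subsection{Degrees of divisors}

The hypothesis $g\ge3$ enters only through the next lemma.

\begin{lemma}\label{lem:divisors}
Let $g\ge3$ and let $Y$ be a principal cover. If $Z$ is a nonzero
effective divisor on $Y$, then $\deg\gamma^*\OO(Z)\ge1$ for every line
$\gamma$ on $Y$.
\end{lemma}
\begin{proof}
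Let $Y=\A_{g,M}$. Over the Witt vectors, the moduli scheme has a smooth
proper compactification whose boundary is a relative normal crossings
divisor \cite[Chapter~IV]{FC}. Its special and geometric generic fibers
therefore have the same $\ell$-adic cohomology
\cite[Th.\ finitude, Appendice]{SGA}. Thus
$H^2_{\text{\'et}}(Y,\Q_\ell)\simeq H^2(\Gamma,\Q_\ell)$, where
$\Gamma\subset\Sp_{2g}(\Z)$ is the principal congruence subgroup of
level $M$. By Borel's theorem \cite{Borel}, with the range given in
\cite{Tshishiku}, the rational cohomology of a subgroup of finite
index in $\Sp_{2g}(\Z)$ agrees in degrees less than $g$ with a
polynomial ring on generators of degrees $2,6,10,\ldots$.
Since $g\ge3$, the group $H^2$ has dimension one.

The class $c_1(\omega)$ is nonzero, as $\omega$ has degree $p-1$ on a
line. Hence $c_1(\OO(Z))=\alpha\,c_1(\omega)$ for some
$\alpha\in\Q_\ell$. A general complete intersection curve in $Y^*$
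avoids the boundary and meets $Z$ in a nonempty finite set.
Both bundles have positive degree on it, so $\alpha$ is a positive
rational number. Thus $\deg\gamma^*\OO(Z)=\alpha(p-1)$ is a positive
integer.
\end{proof}

\section{Orders of vanishing and the minimum distance}\label{sec:orders}

In this section $Y$ is any cover and $0\ne f\in M_w(Y)$.
Put $\mu(x)=\ord_xf$. For a line $\gamma$, let $j_\gamma$ be the
minimum of $\mu(\gamma(t))$ over $t\in\bP^1(\kb)$.
In \'etale coordinates and a local trivialization of $\omega$, we write
$\partial^{[\alpha]}f$ for the Hasse derivatives of $f$.
Those with $|\alpha|<j_\gamma$ vanish along $\gamma$.

\subsection{Two local inequalities}

\begin{lemma}\label{lem:line}
Every line $\gamma$ satisfies
\[
 \sum_{t\in\bP^1(\F_{p^2})}\bigl(\mu(\gamma(t))-j_\gamma\bigr)
 \le w(p-1)+2pj_\gamma.
\]
\end{lemma}
\begin{proof}
Put $j=j_\gamma$. The pullback to $\bP^1$ of the principal part of
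$f$ of order $j-1$ is zero. The principal part of order $j$ therefore
pulls back to a nonzero section of
$\gamma^*(\Sym^j\Omega_Y^1\otimes\omega^w)$.
Its components are the functions $(\partial^{[\alpha]}f)\circ\gamma$
with $|\alpha|=j$, so it vanishes at $t$ to order at least
$\mu(\gamma(t))-j$. By Proposition~\ref{prop:lines}(ii) and
$\Omega^1_Y\simeq\Sym^2\mathbb E$, the bundle is filtered by line
bundles of degree at most $2pj+w(p-1)$. Our section induces a nonzero
section of one of them, which proves the bound.
\end{proof}

\begin{lemma}\label{lem:point}
For $x\in\PP_Y$, the mean of $j_\gamma$ over the branches at $x$ is at
most $(1-1/d)\mu(x)$.
\end{lemma}
\begin{proof}
Take $d$ branches whose tangent directions $v_1,\ldots,v_d$ form a
basis, and let $j_1,\ldots,j_d$ be the corresponding orders.
Choose coordinates $z_1,\ldots,z_d$ at $x$ dual to this basis.
Let $f_0$ be the leading form of $f$, of degree $\mu(x)$.
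If $|\alpha|<j_i$, then $\partial^{[\alpha]}f$ vanishes on the $i$th
arc, and the term of lowest order gives
$(\partial^{[\alpha]}f_0)(v_i)=0$.

Let $z^\beta$ be a monomial occurring in $f_0$. If $\alpha$ is obtained
from $\beta$ by replacing the $i$th entry by zero, then
$(\partial^{[\alpha]}f_0)(v_i)$ is the coefficient of $z^\beta$.
Hence $j_i\le|\alpha|=\mu(x)-\beta_i$.
Summing over $i$ gives $\sum_ij_i\le(d-1)\mu(x)$.
Now average over the distribution of Lemma~\ref{lem:branches}.
\end{proof}

\subsection{Averaging and propagation}

Put
\[
 \kappa=\Bigl(1-\frac1d\Bigr)\frac{(p+1)^2}{p^2+1},
 \qquad\text{so that}\qquad
 1-\kappa=\frac{(p+1)^2-2dp}{d(p^2+1)}>0.
\]

\begin{proposition}\label{prop:mean}
For every weight $w\ge0$,
\begin{equation}\label{eq:subharmonic}
 T(\mu-\sigma w)\le\kappa(\mu-\sigma w)\quad\text{on }\PP_Y.
\end{equation}
Consequently, the mean of $\ord_xf$ over $\PP_Y$ is at most $\sigma w$.
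\end{proposition}
\begin{proof}
By Lemma~\ref{lem:line}, the mean of $\mu$ over the superspecial
parameters of $\gamma$ is at most
$((p+1)^2j_\gamma+w(p-1))/(p^2+1)$.
Lemma~\ref{lem:point} then gives
\[
 T\mu\le\kappa\mu+\frac{w(p-1)}{p^2+1}=\kappa\mu+(1-\kappa)\sigma w,
\]
which is \eqref{eq:subharmonic}. The last assertion follows because
$T$ preserves means and $\kappa<1$.
\end{proof}

\begin{proposition}\label{prop:propagation}
Assume \eqref{eq:hyp}. If $f$ vanishes at every point of $B_R(x)$,
then $\ord_xf\ge R+1$.
\end{proposition}
\begin{proof}
By induction on $R$, it suffices to show that $\mu\ge i\ge1$ on
$B_1(x)$ implies $\mu(x)>i$. Suppose that $\mu(x)=i$.
By Lemma~\ref{lem:point}, some line through $x$ has
$j_\gamma\le(1-1/d)i$. The integer $c=i-j_\gamma$ then satisfies
$c\ge1$ and $j_\gamma\le(d-1)c$. Lemma~\ref{lem:line} gives
\[
 (p^2+1)c\le w(p-1)+2p(d-1)c\le p(w+2d-2)c\le p^2c,
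\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:distance}
We have $\|\ev f\|\ge1-\sigma w$. Under \eqref{eq:hyp}, there is also a
constant $\delta>0$, independent of $Y$ and $f$, with
$\|\ev f\|\ge\delta$. In particular, evaluation is then injective.
\end{corollary}
\begin{proof}
The first bound is immediate from Proposition~\ref{prop:mean}.
For the second, take $R\ge2\sigma w$. At least half of the points have
$\mu(x)\le R$. By Proposition~\ref{prop:propagation}, each of them is
within distance $R$ of a point where $f$ is nonzero.
We may take $\delta=1/(2\Delta^R)$.
\end{proof}

\section{Dimensions of spaces of sections}\label{sec:dimensions}

For $m\ge1$, let $S_m(Y)\subset Y$ be the subscheme defined by
$h_2^m,\ldots,h_d^m$. It is a proper curve supported on the lines.
It is a complete intersection in a smooth variety, so it has no
embedded points.

\subsection{Estimates uniform in the level}

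The important feature of the next proposition is that the two leading
terms are equal.

\begin{proposition}\label{prop:dimensions}
Put $a=\rho/(e^dd!)$. There is a constant $b>0$ such that, for every
cover $Y$ and all $\nu,m\ge1$,
\begin{align}
 \dim M_\nu(Y)&\ge D_Y(a\nu^d-b\nu^{d-1}),\label{eq:lower}\\
 h^0(S_m(Y),\omega^\nu)&\le D_Y(a\nu^d+b\nu^{d-1}).\label{eq:upper}
\end{align}
\end{proposition}
\begin{proof}
Let $\psi:Y\to\bP^d$ be given by $h_0,\ldots,h_d$, and put
$\mathcal K=\psi_*\Omega^d_Y$. This is also the direct image of
$\omega^{g+1}$ under the finite map $Y^*\to\bP^d$, so it is coherent
and torsion-free of rank $\rho D_Y$.
Let $\mathrm F$ denote absolute Frobenius. The Cartier operator
$\mathrm F_*\Omega_Y^d\to\Omega_Y^d$ is surjective, since $Y$ is smooth.
Its iterates give generically surjective maps
$\mathrm F^i_*\mathcal K\to\mathcal K$.
For $i$ large and $1\le q\le d$, Serre vanishing gives
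\[
 H^q\bigl(\bP^d,(\mathrm F^i_*\mathcal K)(d+1-q)\bigr)
 =H^q\bigl(\bP^d,\mathcal K(p^i(d+1-q))\bigr)=0.
\]
Thus $(\mathrm F^i_*\mathcal K)(d+1)$ is $0$-regular, and hence globally
generated. It follows that the global sections of $\mathcal K(d+1)$
span its generic fiber. The integer $i$ depends on $Y$, but this
conclusion does not involve $i$.

We obtain $\rho D_Y$ forms of weight $c_0=g+1+e(d+1)$ that are linearly
independent over the function field of $\bP^d$.
Choose $c_1$ such that $X$ has a nonzero form of every weight at least
$c_1$. For $\nu\ge c_0+c_1$, put $K=\lfloor(\nu-c_0-c_1)/e\rfloor$.
Multiply our forms by the monomials of degree $K$ in $h_0,\ldots,h_d$,
and by one nonzero form of weight $\nu-c_0-eK$. This gives
\[
 \dim M_\nu(Y)\ge\rho D_Y\binom{K+d}{d},
\]
which implies \eqref{eq:lower} for a suitable $b$.

For \eqref{eq:upper}, first take $m=1$. Since $S_1(X)$ has no embedded
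points, its structure sheaf has a finite filtration in which each
quotient is torsion-free of rank one on the image of a line $\gamma$.
Such a quotient embeds in $\gamma_*\OO(c)$ for some fixed $c\ge0$.
The degree of $\omega$ on $S_1(X)$ is $e^{d-1}(\omega^d)=\rho/e$, so the
number of quotients is $\rho/(e(p-1))$. Pull the filtration back to
$Y$, where each line has $D_Y$ lifts. Writing $y_+=\max\{y,0\}$, we get
\[
 h^0(S_1(Y),\omega^\nu)
 \le\frac{\rho D_Y}{e(p-1)}\bigl(\nu(p-1)+c+1\bigr)_+
 \le\frac{\rho D_Y}{e}(\nu+c+1)_+
\]
for every $\nu\in\Z$.

The sequence $h_2,\ldots,h_d$ is regular. Hence $\OO_{S_m(Y)}$ is
filtered by the sheaves $\omega^{-e|\alpha|}|_{S_1(Y)}$, one for each
$\alpha\in\{0,\ldots,m-1\}^{d-1}$.
With $K'=\lceil(\nu+c+1)/e\rceil$, we obtain
\[
 h^0(S_m(Y),\omega^\nu)
 \le\rho D_Y\sum_{\alpha\in\Z_{\ge0}^{d-1}}(K'-|\alpha|)_+
 =\rho D_Y\binom{K'+d-1}{d}.
\]
The right-hand side does not involve $m$, and \eqref{eq:upper} follows.
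\end{proof}

\subsection{Deleting lines}

\begin{lemma}\label{lem:delete}
For every $m$ there is a constant $c(m)$ with the following property.
Let $\Sigma$ be the scheme-theoretic closure in $S_m(Y)$ of the
complement of a set of lines. If $n$ superspecial points lie on the
deleted lines, then for every $\nu$,
\[
 h^0(\Sigma,\omega^\nu)\le h^0(S_m(Y),\omega^\nu)+c(m)n.
\]
\end{lemma}
\begin{proof}
Define $\Sigma'$ in the same way for the complementary set of lines.
The ideals of $\Sigma$ and $\Sigma'$ have zero intersection, since
$S_m(Y)$ has no embedded points. We therefore have an exact sequence
\[
 0\to\OO_{S_m(Y)}\to\OO_\Sigma\oplus\OO_{\Sigma'}
 \to\OO_{\Sigma\cap\Sigma'}\to0.
\]
The finite scheme $\Sigma\cap\Sigma'$ is supported at the $n$ given
points, so it suffices to bound its length at one point $x$.
The completed local ring of $S_m(Y)$ at $x$ is that of $S_m(X)$ at the
image of $x$. In this ring the ideals of $\Sigma$ and $\Sigma'$ are
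intersections of primary components of the zero ideal.
For fixed $m$, this leaves finitely many possibilities.
\end{proof}

\section{Algebraization with errors}\label{sec:alg}

The following theorem holds in every weight.

\begin{theorem}\label{thm:alg}
Let $g\ge3$, $w\ge0$, and $0<\eta<1$. There are $R\ge1$ and
$\varepsilon>0$ with the following property.
Let $Y$ be a principal cover, let $\mathcal G\subset\PP_Y$ have
density at least $1-\varepsilon$, and let $f_x\in M_w(Y)$ be given for
each $x\in\mathcal G$. Suppose that
\[
 \ord_x(f_x-f_y)\ge R
 \quad\text{whenever $x,y\in\mathcal G$ lie on a common line.}
\]
Then there is $F\in M_w(Y)$ such that the set of $x\in\mathcal G$ with
$F(x)=f_x(x)$ has density at least $1-\eta$ in $\PP_Y$.
\end{theorem}
\begin{proof}
\emph{Choice of constants.}
First choose an integer $\nu\ge1$ such that
\begin{equation}\label{eq:nu}
 a\nu^d-b\nu^{d-1}>2b\bigl((1+pw)\nu\bigr)^{d-1}+1.
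\end{equation}
Put $J=p\nu$ and $\nu'=\nu+J(\nu+w)$. Next choose an integer
$m>2\sigma\nu'/\eta$. Choose $m'$ such that the ideal of $S_m(X)$
contains the $m'$th power of the ideal of the reduced curve $S$; the
same then holds on every cover. Put $R=w(p-1)+(2p+1)m'$.
Finally, choose $\varepsilon>0$ with
\[
 \Delta\varepsilon\le\eta/2,\qquad c(m)\Delta\varepsilon n_0\le1.
\]

\emph{Gluing.}
Delete every line containing a superspecial point outside $\mathcal G$,
and let $\Sigma\subset S_m(Y)$ be as in Lemma~\ref{lem:delete}.
Call $x\in\PP_Y$ \emph{interior} if it lies on no deleted line.
Interior points belong to $\mathcal G$, and at most
$\Delta\varepsilon n_0D_Y$ points are not interior.
By Lemma~\ref{lem:delete} and \eqref{eq:upper},
\begin{equation}\label{eq:sigma-dim}
 h^0(\Sigma,\omega^n)\le D_Y(an^d+bn^{d-1}+1)\qquad(n\ge1).
\end{equation}

For a superspecial point $x$ of $\Sigma$, let $U_x\subset\Sigma$ be the
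complement of the other superspecial points and of the lines not
containing $x$. These open sets cover $\Sigma$, and each such $x$ lies
in $\mathcal G$. For $x\ne y$, the intersection $U_x\cap U_y$ is
supported on lines through both points. If $f_x\ne f_y$, apply
Lemma~\ref{lem:line} to $f_x-f_y$ on such a line. It gives
$R\le w(p-1)+(2p+1)j_\gamma$, so $j_\gamma\ge m'$.
Thus $f_x-f_y$ is zero in the local rings of $U_x\cap U_y$ at its
generic points. As $\Sigma$ has no embedded points, $f_x=f_y$ on
$U_x\cap U_y$. The restrictions $f_x|_{U_x}$ therefore glue to a
section $f\in H^0(\Sigma,\omega^w)$.

Near an interior point, $\Sigma$ equals $S_m(Y)$. A form vanishing on
$\Sigma$ thus has order at least $m$ at every interior point, and so at
half of the points or more. Since $m>2\sigma\nu'$,
Proposition~\ref{prop:mean} shows that
\begin{equation}\label{eq:injective}
 M_n(Y)\to H^0(\Sigma,\omega^n)
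 \text{ is injective for }0\le n\le\nu'.
\end{equation}

\emph{Interpolation.}
For $i\in\{1,J\}$, consider the linear map
\[
 M_\nu(Y)\oplus M_{\nu+iw}(Y)\to H^0(\Sigma,\omega^{\nu+iw}),
 \qquad(Q,P)\mapsto Qf^i-P.
\]
By \eqref{eq:lower} and \eqref{eq:sigma-dim}, the dimension of the
source exceeds that of the target by at least
\[
 D_Y\bigl(a\nu^d-b\nu^{d-1}-2b(\nu+iw)^{d-1}-1\bigr).
\]
This is positive by \eqref{eq:nu}. Choose $(Q_i,P_i)\ne0$ in the
kernel. By \eqref{eq:injective}, $Q_i\ne0$.
The form $Q_JP_1^J-P_JQ_1^J$ has weight $\nu'$ and vanishes on
$\Sigma$, so it is zero. The meromorphic form $F=P_1/Q_1$, of weight
$w$, therefore satisfies
\[
 F^J=P_J/Q_J.
\]

\emph{Absence of poles.}
Let $Z$ be the polar divisor of $F$ on $Y$.
The last identity shows that $\Div(Q_J)-JZ$ is effective.
Suppose that $Z\ne0$, and let $\gamma$ be any line.
By Lemma~\ref{lem:divisors}, $Z$ has degree at least one on $\gamma$,
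and $\Div(Q_J)-JZ$ has nonnegative degree. Hence
\[
 \nu(p-1)=\deg\gamma^*\omega^\nu\ge J=p\nu,
\]
which is impossible. Thus $Z=0$, and $F\in M_w(Y)$ because $Y$ is
smooth.

\emph{Agreement.}
At an interior point $x$, the form $Q_1(f_x-F)=Q_1f_x-P_1$ has order at
least $m$. Hence $F(x)=f_x(x)$ unless $\ord_xQ_1\ge m$.
By Proposition~\ref{prop:mean}, the latter points have density at most
$\sigma\nu/m\le\eta/2$. The points that are not interior also have
density at most $\eta/2$. This proves the theorem.
\end{proof}

\section{Local testability}\label{sec:test}

Assume $g\ge3$ and \eqref{eq:hyp}. Let $\delta$ be as in
Corollary~\ref{cor:distance}, and put
\[
 \theta_0=\min\Bigl\{\frac\delta2,\frac1{2n_0}\Bigr\},
 \qquad\eta=\frac{\theta_0}5.
\]
Let $R$ and $\varepsilon$ be given by Theorem~\ref{thm:alg} for this
$\eta$.

\subsection{A test independent of the level}

A \emph{word} on $Y$ is an element
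$u\in\bigoplus_{x\in\PP_Y}\omega^w|_x$. Let $C(Y)$ be the image of
$M_w(Y)$ in this space. Let $x\in\PP_Y$ have image $\bar x\in\PP_X$.
Every walk of $R$ steps from $\bar x$ lifts uniquely to a walk from $x$.
The \emph{view} of $u$ at $x$ is the list of its values at the endpoints
of these lifts. Since $\omega$ is pulled back from $X$, the view lies
in a vector space $W_{\bar x}$ of dimension $\Delta^R$ that does not
depend on $Y$.

Let $V_{\bar x}\subset W_{\bar x}$ be the span of the views of all forms
of weight $w$, on all covers, at all points over $\bar x$.
Let $\rej(u)$ be the proportion of $x\in\PP_Y$ at which the view of $u$
is not in $V_{\bar x}$. This number is unchanged by pullback to another
cover, by deck transformations, and by adding an element of $C(Y)$.
Moreover, $\rej(u+u')\le\rej(u)+\rej(u')$.

Finitely many views span all the spaces $V_{\bar x}$, and they occur on
one principal cover $Y_0$. Call a principal cover \emph{deep} if it
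dominates $Y_0$. Deck transformations act transitively on the fibers of
a principal cover. Hence, if $Y$ is deep and $x\in\PP_Y$, every element
of $V_{\bar x}$ is the view at $x$ of a form on $Y$.

\begin{theorem}\label{thm:universal}
Every word $u$ on every cover $Y$ satisfies
$\rej(u)\ge\varepsilon\dist(u,C(Y))$.
\end{theorem}
\begin{proof}
We first show that, on a deep cover $Y$,
\begin{equation}\label{eq:weak}
 \rej(u)\le\varepsilon\quad\Longrightarrow\quad\dist(u,C(Y))\le\eta.
\end{equation}
Let $\mathcal G$ be the set of points at which the view of $u$ lies in
$V_{\bar x}$. For $x\in\mathcal G$, choose $f_x\in M_w(Y)$ agreeing with
$u$ on $B_R(x)$. If $x,y\in\mathcal G$ lie on a common line, then
$f_x-f_y$ vanishes on $B_{R-1}(x)$, and
Proposition~\ref{prop:propagation} gives $\ord_x(f_x-f_y)\ge R$.
Theorem~\ref{thm:alg} now gives \eqref{eq:weak}.

Next we show that, on a deep cover $Y$,
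\begin{equation}\label{eq:small}
 \|v\|\le\theta_0\quad\Longrightarrow\quad\rej(v)\ge\varepsilon\|v\|.
\end{equation}
We may assume $\theta=\|v\|>0$. Put $q=\lfloor\theta_0/\theta\rfloor$,
so that $\theta_0/2\le q\theta\le\theta_0$.
Let $v'$ be the sum of $q$ independent, uniformly random translates of
$v$ by deck transformations. Always $\|v'\|\le\theta_0$.
Let $\theta_{\bar x}$ be the density of the support of $v$ in the fiber
over $\bar x$. These $n_0$ numbers have mean $\theta$, so
$q\theta_{\bar x}\le n_0\theta_0\le1/2$.
A point of this fiber lies in the support of exactly one translate with
probability
\[
 q\theta_{\bar x}(1-\theta_{\bar x})^{q-1}\ge q\theta_{\bar x}/2.
\]
Some choice of the translates therefore gives
$\theta_0/4\le\|v'\|\le\theta_0$. This word has distance at least
$\delta-\theta_0\ge\theta_0$ from every nonzero codeword, so
$\dist(v',C(Y))>\eta$. By \eqref{eq:weak},
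$\varepsilon<\rej(v')\le q\rej(v)$. Since $q\theta\le1$, this proves
\eqref{eq:small}.

Now let $Y$ be any cover. We may assume $\rej(u)\le\varepsilon$.
Pull $u$ back to a word $u'$ on a deep cover $Y'$ dominating $Y$.
By \eqref{eq:weak}, there is $F\in M_w(Y')$ with
$\|u'-\ev F\|\le\eta<\delta/2$. By Corollary~\ref{cor:distance}, $F$ is
unique. It is thus invariant under the deck transformations of
$Y'\to Y$, and descends to $Y$. Applying \eqref{eq:small} to
$u'-\ev F$ gives
\[
 \rej(u)=\rej(u'-\ev F)\ge\varepsilon\|u'-\ev F\|
 \ge\varepsilon\dist(u,C(Y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ltc}]
Take $Y=(X_{g,r})_{\kb}$, so that $C(Y)=C\otimes_k\kb$.
Injectivity and the distance bound are Corollary~\ref{cor:distance}.
For a word $u$ over $k$, we have $\dist(u,C(Y))=\dist(u,C)$: apply a
$k$-linear retraction $\kb\to k$ to the coordinates of a nearest
codeword. If $u|_{B_R(x)}\in C|_{B_R(x)}$, then the view of $u$ at $x$
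lies in $V_{\bar x}$. The required inequality therefore follows from
Theorem~\ref{thm:universal}. The test reads at most $\Delta^R$
coordinates. The assertion about the rate follows from injectivity
and \eqref{eq:rate}.
\end{proof}

\subsection{Relations at \texorpdfstring{$p$}{p}}

We use the standard parametrization of superspecial points; compare
\cite{Ghitza,Yu}. Fix a symplectic trivialization of the prime-to-$p$
Tate module of $E^g$, and so identify $I(\mathbb A_f^p)$ with
$\Sp_{2g}(\mathbb A_f^p)$. Then $I(\Q)\backslash I(\mathbb A_f)$
classifies principally polarized superspecial varieties $A$ with such a
trivialization and a polarized isomorphism
$\iota:E^g[p^\infty]\to A[p^\infty]$.
The group $I(\mathbb A_f^p)$ acts by prime-to-$p$ quasi-isogenies, and
$I(\Q_p)$ acts by $p$-power quasi-isogenies. Both preserve the
polarizations.

\begin{proof}[Proof of Theorem~\ref{thm:JL}]
The isomorphism $\iota$ identifies the fiber of $\omega$ at $A$ with a
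fixed line. Hence the words on all principal covers form the
$\chi^w$-eigenspace of $K_p$ in $\mathscr F$. By Frobenius reciprocity,
this space is
\[
 \Hom_{I(\Q_p)}\bigl(\cInd_{K_p}^{I(\Q_p)}\chi^w,\mathscr F\bigr).
\]
Evaluation embeds $\mathscr M_w$ in it, by
Corollary~\ref{cor:distance}. The embedding is
$I(\mathbb A_f^p)$-equivariant, since prime-to-$p$ quasi-isogenies
identify $p$-divisible groups and Hodge bundles.

For each $\bar x\in\PP_X$, choose $z\in I(\mathbb A_f)$ over $\bar x$.
If $K^p\subset I(\mathbb A_f^p)$ is the subgroup of level $N$, then
$zK^p$ represents all points over $\bar x$ on all covers.
A step along a line is a $p$-power quasi-isogeny preserving the
polarization and the level structure. Each walk from $\bar x$ is thus
represented by some $y\in I(\Q_p)$: its lift starting at $z'\in zK^p$
ends at $z'y$. A linear functional on $W_{\bar x}$ is accordingly given
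by an element $\xi=\sum_ia_iy_i$ of the group algebra of $I(\Q_p)$.
Its value on the view of $u$ at $z'$ is
$(\xi u)(z')=\sum_ia_iu(z'y_i)$.

Suppose that this functional vanishes on $V_{\bar x}$, and let
$u\in\mathscr M_w$. Then $(\xi u)(z)=0$. The same holds for all
translates of $u$ under $I(\mathbb A_f^p)$, which commutes with $\xi$.
Hence $\xi u$ vanishes on $I(\Q)zI(\mathbb A_f^p)$.
This set is dense in $I(\mathbb A_f)$, because $I(\Q)$ is dense in
$I(\Q_p)$ by weak approximation. As $\xi u$ is locally constant,
$\xi u=0$.

Let $\xi_1,\ldots,\xi_n$ come from bases of the annihilators of the
finitely many spaces $V_{\bar x}$. They kill $\mathscr M_w$.
Conversely, a word killed by all of them has $\rej(u)=0$, and is a
modular form by Theorem~\ref{thm:universal}. Let $v_0$ be the canonical
generator of $\cInd_{K_p}^{I(\Q_p)}\chi^w$. The quotient $\Pi_w$ by the
subrepresentation generated by $\xi_1v_0,\ldots,\xi_nv_0$ has the
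required property.
\end{proof}

\section{Expansion and decoding}\label{sec:decode}

In weight zero, testability says that the graphs are expanders.

\begin{corollary}\label{cor:expansion}
Let $g\ge3$. There is $\lambda<1$ such that, on every cover, $T$ has
norm at most $\lambda$ on the functions of mean zero in
$\ell^2(\PP_Y)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:universal} with $w=0$ to the indicator function
of a set $W$ with $|W|\le|\PP_Y|/2$. The codewords are the constants,
so at least $\varepsilon|W|$ balls $B_R(x)$ meet both $W$ and its
complement. Each such ball contains a point of $W$ with a neighbor
outside $W$. There are therefore at least $\varepsilon\Delta^{-R}|W|$
such points. Cheeger's inequality \cite[Section~4]{HLW} bounds the
second eigenvalue of $T$ away from $1$, and $T$ has no negative
eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
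Part (i) is contained in Corollary~\ref{cor:distance}.
For (ii), put $\delta_1=1-\sigma w$, $n=n_{g,r}$, and $C=C_{g,r,w}$.
Choose $L$ with $\lambda^{2L}\le(\delta_1/2-\tau)^2/2$.
For a word $v$, let $\|v\|_x$ be the probability that a random walk of
$L$ steps from $x$ ends in the support of $v$. This depends only on
$v|_{B_L(x)}$ and satisfies the triangle inequality.

If a form $f$ of weight $w$ is nonzero at $x$, iterating
\eqref{eq:subharmonic} gives $T^L\mu(x)\le\sigma w$. Therefore
\begin{equation}\label{eq:local-distance}
 c\in C,\quad c(x)\ne0\quad\Longrightarrow\quad\|c\|_x\ge\delta_1.
\end{equation}
Note that this bound does not deteriorate as $L$ grows.

One round of the decoder does the following simultaneously for all $x$.
It finds an element of $C|_{B_L(x)}$ nearest to the current word for
$\|\cdot\|_x$, breaking ties by a fixed rule, and writes the value of
this element at $x$. Given a table of $C|_{B_L(x)}$, this takes bounded
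time for each $x$.

Suppose that the current word differs from $c\in C$ on a set $W$ with
$|W|\le\tau n$. If $T^L1_W(x)<\delta_1/2$, then the chosen local
codeword is at distance less than $\delta_1$ from $c$.
By \eqref{eq:local-distance}, its value at $x$ is $c(x)$.
By Corollary~\ref{cor:expansion}, the function $T^L1_W-|W|/n$ has
squared $\ell^2$-norm at most $\lambda^{2L}|W|$.
The number of errors after the round is thus at most
\[
 \frac{\lambda^{2L}|W|}{(\delta_1/2-\tau)^2}\le\frac{|W|}2.
\]
Hence the decoder reaches $c$ in $O(\log n)$ rounds.

After the first round, a coordinate $x$ needs to be recomputed only if
the preceding round changed a coordinate in $B_L(x)$.
Round $i$ changes $O(2^{-i}n)$ coordinates, since each of them is wrong
either before or after that round. Keeping a list of the changes gives
total cost $O(n)$.
\end{proof}

\section{Further questions}

Our radius $R$ depends on the weights of the generalized Hasse
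invariants and is not effective as it stands. It would be good to know
whether single lines, or single components of the supersingular locus,
already give a sound test. This is closely related to finding an
explicit presentation of $\Pi_w$. Such a presentation would reduce the
computation of Siegel modular forms modulo $p$, at any level, to sparse
linear algebra on a quaternionic class set.

In genus two, Lemma~\ref{lem:divisors} is false. At full level $M$
there are about $M^{10}$ lines, while a component of the locus of
products of elliptic curves has degree about $M^6$. The interpolation
in Theorem~\ref{thm:alg} still produces a meromorphic form, but we
cannot exclude poles along such divisors.

The proof of Theorem~\ref{thm:alg} rests mainly on two properties of
the tower. A set-theoretic complete intersection curve splits into
components of bounded degree, and every nonzero effective divisor has
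positive degree on each component. It is natural to ask which other
Shimura varieties have both properties, and whether higher coherent
cohomology admits a similar local description.

\end{document}
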